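\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Product formula for Capelli eigenvalues, quivers,
and Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

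\maketitle

\begin{abstract}
We compute the eigenvalues of the Capelli operators attached to the
multiplicity one semi-invariants of an arbitrary quiver without
oriented cycles. The answer is a product over the inversions of an
element of a Kac--Moody Weyl group. It comes from one formula for
Gaussian moments which holds over every local field of characteristic
zero. The formula determines the Bernstein--Sato polynomials and the
Igusa zeta functions of all these semi-invariants, wild quivers
included, and proves the strong monodromy conjecture for these zeta
functions.
\end{abstract}

\section{Introduction}

\subsection{Capelli eigenvalues and product formula}

\subsubsection{Matrices}

The interpolation Macdonald polynomials, whose combinatorial formula
is the subject of Okounkov's paper \cite{Ok2}, are deformations of the
shifted Schur functions $s^*_\mu$. These functions came from the
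Capelli identities. They are the eigenvalues of the quantum immanants,
which act on polynomials in the entries of a matrix as invariant
differential operators \cite{Ok1,OO}.

Two basic eigenvalues are products. The first is given by the
classical identity
\begin{equation}\label{cayley}
\det(x)\det(\partial)\,\det(x)^s=s(s+1)\cdots(s+n-1)\,\det(x)^s
\end{equation}
for $n\times n$ matrices. The second is $s^*_\mu(\mu)$, the product of
the hook lengths of $\mu$. It is also the squared norm of the highest
weight vector of weight $\mu$, a product of principal minors, in the
scalar product for which $\partial/\partial x_{ij}$ is adjoint to
$x_{ij}$.

A matrix is a representation of the quiver with one arrow. In this
paper we find what these two products become for an arbitrary quiver.

\subsubsection{Quivers}

Let $Q$ be a quiver without oriented cycles. For a dimension vector
$\beta$, the group $GL(\beta)=\prod_x GL(\beta_x)$ acts on the space
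$$
\Rep(\beta)=\bigoplus_{a:\,x\to y}\Hom(\C^{\beta_x},\C^{\beta_y})\,.
$$
Let $f$ be a semi-invariant polynomial on this space. We say that $f$
has \emph{multiplicity one} if it spans the space of semi-invariants
of its weight. This is automatic if $GL(\beta)$ has an open orbit, but
there are many other cases. For example, every Littlewood--Richardson
coefficient equal to $1$ gives such a polynomial.

We normalize $f$ to have coprime integer coefficients. The
\emph{Capelli operator} $f(x)f(\partial)$ commutes with $GL(\beta)$
and acts on the powers of $f$ by scalars. These scalars are the ratios
$\|f^{s}\|^2/\|f^{s-1}\|^2$, so the problem is to compute the norms.

\subsubsection{Product formula}

Let $\lan\cdot,\cdot\ran$ be the Euler form of $Q$ and let $\sigma$ be
the weight of $f$, viewed as a linear function of dimension vectors.
The pair $(\beta,\sigma)$ determines a decomposition
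$$
\beta=m_1X_1+\dots+m_rX_r\,,
$$
where $X_1,\dots,X_r$ are the dimension vectors of the stable factors
of a general representation, in a suitable order. They are real roots
of the Kac--Moody algebra of $Q$. Let $w=s_{X_1}\cdots s_{X_r}$ be the
product of the corresponding reflections. Our formula is
\begin{equation}\label{main0}
\|f\|^2=\prod_{\gamma\in\Inv(w)}
\frac{\GG\big(\lan\gamma,\beta\ran-\sigma(\gamma)\big)}
{\GG\big(\lan\gamma,\beta\ran\big)}\,,
\end{equation}
where $\Inv(w)$ is the finite set of positive roots $\gamma$ such that
$w^{-1}\gamma$ is negative, and
$$
\GG(n)=0!\,1!\cdots(n-1)!\,,\qquad \GG(-n)=1/\GG(n)\,,\qquad n\ge0\,.
$$

The norm $\|f\|^2$ is the mean of $|f|^2$ over a complex Gaussian
representation. In Theorem \ref{t1} we prove \eqref{main0} for all
real positive powers of $|f|$ and for Gaussian representations over
$\C$, over $\R$, and over $p$-adic fields. Only the function $\GG$
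depends on the field. For matrices, these three cases are the ones in
which Macdonald polynomials become Schur, zonal, and Hall--Littlewood
polynomials.

\subsubsection{How we prove the formula}

Suppose that a general representation of dimension $\beta'+\beta''$
has exactly one subrepresentation of dimension $\beta'$. Then we can
integrate over block triangular representations. The Jacobian is
itself a semi-invariant, so the integral splits into two integrals of
the same kind with shifted weights. This is done in Section \ref{s2}.
Products over inversions split in the same way.

For a single stable root $X$ there is nothing to split. In Section
\ref{s3} we therefore add to $X$ many copies of a second root $Y$, and
split the sum in two different ways. This gives the formula for $X$
along an arithmetic progression of weights. The remaining weights are
reached by analytic continuation, and the signs in the answer are
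fixed by the absence of poles. Letting the parameters vary and then
looking at the singularities is also the strategy of \cite{Ok2}.

\subsection{Earlier work and consequences}

\subsubsection{Bernstein--Sato polynomials of quivers}

Up to a shift and a constant factor, the eigenvalue of
$f(x)f(\partial)$ on $f^s$ is the Bernstein--Sato polynomial of $f$,
see \cite{Gy,L2}. Sugiyama computed it for quivers of type $A$
\cite{Su}. L\H{o}rincz computed it recursively for all Dynkin quivers,
and for the prehomogeneous dimension vectors of extended Dynkin
quivers, by castling transformations at sinks and sources \cite{L1}.
He obtained further cases by taking slices \cite{L2}. The semi-invariants
of real Schur roots are also a main source of linear free divisors
\cite{BM}, whose Bernstein--Sato polynomials are studied in
\cite{GS,Se}. As far as we know, there has been no formula or
algorithm of this kind for general wild quivers, and no closed formula
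covering all Dynkin quivers.

Our proof uses Schofield's theory of general representations and of
exceptional pairs \cite{Sc1,Sc2,R}, and the work of Derksen, Schofield,
and Weyman \cite{DSW,DW}. The splitting of the integral is an analytic
counterpart of the factorization of multiplicities on walls in
\cite{DW}. The use of Gaussian integrals to study Bernstein--Sato
polynomials is classical, see \cite{I}. The shape of \eqref{main0} is
that of the Gindikin--Karpelevich formula. Similar products over
Kac--Moody roots are conjectured in \cite{DKL} for vertex functions of
zero-dimensional quiver varieties.

\subsubsection{Consequences}

In Section \ref{s4} we deduce three results. Theorem \ref{t2} gives
the Capelli eigenvalues and the Bernstein--Sato polynomials as explicit
products of linear factors. Theorem \ref{t3} gives the Igusa zeta
function of $f$ for every $p$-adic field, and shows that the real parts
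of its poles are roots of the Bernstein--Sato polynomial. This is the
strong form of Igusa's monodromy conjecture \cite{D} for these zeta
functions. It was known for irreducible reduced prehomogeneous spaces
\cite{KSZ}. Theorem \ref{t4} extends the hook formula to the norm of
every multiplicity one highest weight vector in $\C[\Rep(\beta)]$.

The results concern the Capelli eigenvalues themselves. We do not treat
their deformation to general Macdonald parameters, nor weights of
multiplicity greater than one.

\section{The moments $Z(\beta,\sigma)$}\label{s2}

\subsection{Facts about quivers}

Dimension vectors lie in the lattice $\Lambda$ with basis $\{e_x\}$
indexed by the vertices. We set
$$
\lan\alpha,\beta\ran=\sum_x\alpha_x\beta_x-\sum_{a:\,x\to y}\alpha_x\beta_y\,,
\qquad
(\alpha,\beta)=\lan\alpha,\beta\ran+\lan\beta,\alpha\ran\,.
$$
A \emph{weight} is a linear function $\sigma:\Lambda\to\R$. For integral
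$\sigma$, let $\SI(\beta)_\sigma$ be the space of polynomials on
$\Rep(\beta)$ such that
$f(gV)=\prod_x(\det g_x)^{-\sigma(e_x)}f(V)$.
We use the following known facts. Most of them are collected in
\cite{DW}, Section 2.

\medskip

\noindent\textbf{(Q1)}
Let $\lan\alpha,\beta\ran=0$. For $V\in\Rep(\alpha)$ and
$W\in\Rep(\beta)$, let $c(V,W)$ be the determinant of the map
\begin{equation}\label{dmap}
\bigoplus_x\Hom(V_x,W_x)\to\bigoplus_{a:\,x\to y}\Hom(V_x,W_y)\,,
\qquad \varphi\mapsto(W_a\varphi_x-\varphi_yV_a)\,.
\end{equation}
It is nonzero if and only if $\Hom(V,W)=\Ext(V,W)=0$, in which case we
write $V\perp W$. It has weight $-\lan\cdot,\beta\ran$ in $V$ and weight
$\lan\alpha,\cdot\ran$ in $W$, see \cite{Sc1}.

\medskip

\noindent\textbf{(Q2)}
Write $\alpha\perp\beta$ if $c$ is not identically zero. This condition
does not depend on the characteristic of the field. It implies that
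every representation of dimension $\alpha+\beta$ over an algebraically
closed field has a subrepresentation of dimension $\alpha$, see
\cite{Sc2,CB2}.

\medskip

\noindent\textbf{(Q3)}
If $\alpha\perp\beta$, the spaces $\SI(\alpha)_{-\lan\cdot,\beta\ran}$ and
$\SI(\beta)_{\lan\alpha,\cdot\ran}$ have the same dimension. It equals
the number of subrepresentations of dimension $\alpha$ in a general
representation of dimension $\alpha+\beta$, see \cite{DSW}.

\medskip

\noindent\textbf{(Q4)}
A representation $V$ is \emph{$\sigma$-semistable} if
$\sigma(\dim V)=0$ and $\sigma(\dim V')\le0$ for all $V'\subset V$.
Such representations are closed under kernels, cokernels, and
extensions. For integral $\sigma$, semistability means that some
semi-invariant of weight $k\sigma$ with $k>0$ is nonzero at $V$, see
\cite{K}.

\medskip

A representation $X$ is \emph{exceptional} if $\Hom(X,X)=\C$ and
$\Ext(X,X)=0$. Then $X^{\oplus m}$ has an open orbit for every $m$. The
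dimension vector of $X$ is a real root which determines $X$, and we
denote it by the same letter. Let
$s_X\gamma=\gamma-(\gamma,X)X$ be the corresponding reflection. A
sequence $\bX=(X_1,\dots,X_r)$ of exceptional representations is
\emph{exceptional} if $X_i\perp X_j$ for $i<j$. Let $\cC(\bX)$ be the
category that it generates under kernels, cokernels, and extensions.

\medskip

\noindent\textbf{(Q5)}
Every exceptional sequence can be extended on the left to one whose
dimension vectors form a basis of $\Lambda$, see \cite{CB1}.

\medskip

\noindent\textbf{(Q6)}
Let $X$ be exceptional and not simple. By Schofield's theorem \cite{R},
there is an exceptional pair $(A,B)$ such that $A$ and $B$ are the
simple objects of $\cC=\cC(A,B)$, $X$ belongs to $\cC$, and $X=aA+bB$
with $a,b\ge1$. The exceptional pairs in $\cC$ form one orbit under
mutations \cite{CB1}. Thus every exceptional object of $\cC$ is joined
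to $A$ or $B$ by a chain in which neighbors form an exceptional pair,
in one order or the other. Each exceptional pair $(X,Y)$ in $\cC$
generates $\cC$ and satisfies $s_Xs_Y=s_As_B$.

\subsection{Definition}

\subsubsection{The polynomials $f_\sigma$}

Let $\Sigma(\bX)$ be the set of real weights for which all the $X_j$ are
semistable. It is a rational polyhedral cone, and by (Q4) it depends
only on $\cC(\bX)$. By (Q1) and (Q4),
\begin{equation}\label{incone}
X\perp Y\quad\Longrightarrow\quad
\lan X,\cdot\ran\in\Sigma(Y)\,,\qquad -\lan\cdot,Y\ran\in\Sigma(X)\,.
\end{equation}
Together with (Q5), this shows that $\Sigma(\bX)$ spans the space of all
weights vanishing on $X_1,\dots,X_r$. Fix integers $m_j\ge0$ and set
\begin{equation}\label{beta}
\beta=\sum_{j=1}^r m_jX_j\,,\qquad \beta'=m_1X_1\,,\qquad
\beta''=\beta-\beta'\,.
\end{equation}
Then $\beta'\perp\beta''$.

\begin{Proposition}\label{p1}
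For $\beta$ as in \eqref{beta} and integral $\sigma\in\Sigma(\bX)$ we
have $\dim\SI(\beta)_\sigma\le1$, with equality for some positive
multiple of $\sigma$. Conversely, every pair $(\beta,\sigma)$ with
$\dim\SI(\beta)_\sigma=1$ is obtained in this way from an exceptional
sequence.
\end{Proposition}

\begin{proof}
The representation $\bigoplus X_j^{\oplus m_j}$ is semistable, so some
multiple of $\sigma$ occurs. By (Q2), a semi-invariant is determined by
its values on the block triangular representations
\begin{equation}\label{block}
\begin{pmatrix}V'&N\\0&V''\end{pmatrix}\,,\qquad
V'\in\Rep(\beta')\,,\quad V''\in\Rep(\beta'')\,.
\end{equation}
Since $\sigma(\beta')=0$, these values do not change when we rescale
$N$, so they do not depend on $N$. Hence $\SI(\beta)_\sigma$ embeds in
$\SI(\beta')_\sigma\otimes\SI(\beta'')_\sigma$. The first factor has
dimension at most one because $\Rep(\beta')$ has an open orbit, and the
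second by induction on $r$.

For the converse we use \cite{DW}, Sections 2 and 3. By the generalized
Fulton conjecture proved there, $\dim\SI(\beta)_{k\sigma}=1$ for all
$k\ge1$. Let $X_j$ be the dimension vectors of the stable factors of a
general representation and $m_j$ their multiplicities. They can be
ordered so that $X_i\perp X_j$ for $i<j$, and $\SI(\beta)_{k\sigma}$ is
the tensor product of the symmetric powers
$S^{m_j}\SI(X_j)_{k\sigma}$. So the moduli space of dimension vector
$X_j$ is a point. The stable representations of this dimension then
form one open orbit, and are exceptional.
\end{proof}

When $\SI(\beta)_\sigma\ne0$ we denote by $f_\sigma$ its generator with
coprime integer coefficients. It is homogeneous and defined up to sign.
By Gauss's lemma, $f_\sigma f_\tau=\pm f_{\sigma+\tau}$.

\subsubsection{Gaussian measures}

Let $K$ be $\R$, $\C$, or a finite extension of $\Q_p$ with ring of
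integers $\cO$. Let $|x|$ be the factor by which multiplication by $x$
scales Haar measure. In particular, $|x|=x\bar x$ for $K=\C$. Set
$$
\zeta(s)=\Gamma(s/2)\,,\qquad \Gamma(s)\,,\qquad \frac1{1-t^s}
$$
in the three cases, where $1/t$ is the size of the residue field. In
each case $1/\zeta$ is entire and vanishes at $0$, and $\zeta(s)>0$ for
$s>0$. Define
\begin{equation}\label{G}
\GG(y)=\zeta(y)\,\zeta(y-1)\,\zeta(y-2)\cdots\,,\qquad
\GG(-y)=1/\GG(y)\,,\qquad y\ge0\,,
\end{equation}
where only the factors with positive arguments are taken. Thus
$\GG(0)=1$. For a dimension vector, put
$\GG(\beta)=\prod_x\GG(\beta_x)$.

The \emph{Gaussian measure} on $K$ is $\phi(x)\,dx$, where $\phi(x)$ is
$e^{-x\bar x}$ or the indicator function of $\cO$, and the Haar measure
$dx$ is normalized so that the total mass is one. We write $\E$ for the
mean over matrices with independent Gaussian entries. This measure is
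invariant under the compact groups $U_n=O(n)$, $U(n)$, or $GL_n(\cO)$.

A Gaussian $n\times k$ matrix with $k\le n$ can be made upper triangular
by an element of $U_n$. The Gram--Schmidt process shows that the absolute
values of the diagonal entries $r_1,\dots,r_k$ are then independent, and
\begin{equation}\label{gram}
\E|r_i|^s=\frac{\zeta(s+n+1-i)}{\zeta(n+1-i)}\,.
\end{equation}

The function $\sigma\mapsto\log|f_\sigma(V)|$ is additive. For $V$
outside a hypersurface it therefore extends to a linear function on
$\Sigma(\bX)$. This defines $|f_\sigma|$ for all real
$\sigma\in\Sigma(\bX)$. Concretely, if $\sigma_1,\dots,\sigma_k$ generate
the cone and occur as weights of semi-invariants, then
\begin{equation}\label{powers}
|f_\sigma|=\prod|f_{\sigma_i}|^{s_i}\,,\qquad
\sigma=\sum s_i\sigma_i\,,\quad s_i\ge0\,.
\end{equation}
We define
\begin{equation}\label{Z}
Z(\beta,\sigma)=\GG(\beta)\;\E|f_\sigma|\,,\qquad\sigma\in\Sigma(\bX)\,.
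\end{equation}
This is a finite positive number. It is continuous for $s_i\ge0$ and
real analytic for $s_i>0$.

\subsection{Factorization}

\begin{Proposition}\label{p2}
In the notation \eqref{beta}, for all $\sigma\in\Sigma(\bX)$ we have
\begin{equation}\label{fact}
Z(\beta,\sigma)=Z\big(\beta',\sigma-\lan\cdot,\beta''\ran\big)\;
Z\big(\beta'',\sigma+\lan\beta',\cdot\ran\big)\,.
\end{equation}
\end{Proposition}

The two shifted weights lie in $\Sigma(X_1)$ and $\Sigma(X_2,\dots,X_r)$
by \eqref{incone}. The proof rests on a change of variables.

\begin{Lemma}\label{l1}
Suppose that $\beta'\perp\beta''$ and that a general representation of
dimension $\beta=\beta'+\beta''$ has exactly one subrepresentation of
dimension $\beta'$. Let $\Phi\ge0$ be a measurable function of a
representation over $K$, invariant under $\prod_xU_{\beta_x}$. Then
\begin{equation}\label{change}
\GG(\beta)\,\E\Phi(V)=\GG(\beta')\,\GG(\beta'')\;
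\E\left[\Phi\begin{pmatrix}V'&N\\0&V''\end{pmatrix}|c(V',V'')|\right].
\end{equation}
\end{Lemma}

\begin{proof}
The pairs formed by $V\in\Rep(\beta)$ and a subrepresentation of
dimension $\beta'$ make up a vector bundle over
$\Gr=\prod_x\Gr(\beta'_x,\beta_x)$. Its projection to $\Rep(\beta)$ is
birational and defined over $\Q$. So it is a bijection on $K$-points
outside sets of measure zero.

The fiber over the coordinate subspace consists of the representations
$V_0$ of the form \eqref{block}. Near this fiber the projection is
$$
(\varphi,V_0)\mapsto\begin{pmatrix}1&0\\\varphi&1\end{pmatrix}\cdot V_0\,,
\qquad \varphi_x\in\Hom(K^{\beta'_x},K^{\beta''_x})\,.
$$
At $\varphi=0$ its differential is the identity along the fiber. The
derivative of the lower left blocks with respect to $\varphi$ is minus
the map \eqref{dmap} for the pair $(V',V'')$. Hence the Jacobian is
$|c(V',V'')|$.

The compact group acts transitively on $\Gr(K)$ and preserves $\Phi$ and
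the Gaussian density. We conclude that $\E\Phi$ equals the mean on the
right of \eqref{change} times $\prod_xv(\beta'_x,\beta_x)$. Here
$v(k,n)$ is the volume of $\Gr(k,n)(K)$ for the invariant measure that
agrees with $d\varphi$ at the coordinate subspace.

To find $v(k,n)$, apply this to the quiver with one arrow, with
$\beta'=(k,k)$, $\beta''=(0,n-k)$, and $\Phi=1$. Then
$c=\pm(\det V')^{n-k}$, and \eqref{gram} gives
$$
1=v(k,n)\prod_{l=1}^k\frac{\zeta(n-k+l)}{\zeta(l)}
=v(k,n)\,\frac{\GG(n)}{\GG(k)\,\GG(n-k)}\,.
$$
This proves \eqref{change}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Since $\Rep(\beta')$ has an open orbit, both spaces in (Q3) are
one-dimensional. So Lemma \ref{l1} applies. Mark the semi-invariants on
$\Rep(\beta')$ and $\Rep(\beta'')$ by one and two primes. We claim that
\begin{align}
c(V',V'')&=\pm f'_{-\lan\cdot,\beta''\ran}(V')\,
f''_{\lan\beta',\cdot\ran}(V'')\,,\label{e1}\\
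f_\sigma\begin{pmatrix}V'&N\\0&V''\end{pmatrix}
&=\pm f'_\sigma(V')\,f''_\sigma(V'')\,,\label{e2}
\end{align}
the second identity for all $\sigma\in\Sigma(\bX)$ such that $f_\sigma$
is defined.

Both identities hold up to an integer factor, by (Q1) and the proof of
Proposition \ref{p1}. It remains to see that the left-hand sides are
nonzero modulo every prime. For \eqref{e1} this is the first part of
(Q2). For \eqref{e2}, the reduction of $f_\sigma$ is a nonzero
semi-invariant, and by (Q2) every representation over
$\overline{\mathbb{F}}_p$ is isomorphic to a block triangular one.

By \eqref{powers}, the absolute value of \eqref{e2} holds for all real
$\sigma\in\Sigma(\bX)$. Now take $\Phi=|f_\sigma|$ in \eqref{change} and
use the independence of $V'$ and $V''$.
\end{proof}

\section{Computation of the moments}\label{s3}

\subsection{The formula}

For an exceptional root $X$ set
$$
I(X)=\{\gamma\in\Inv(s_X)\,:\,\lan\gamma,X\ran\le0\}\,.
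$$
For $\beta$ as in \eqref{beta} and $\gamma\in I(X_j)$ put
$$
d_j(\gamma)=\sum_{k<j}m_k\lan X_k,\gamma\ran-\sum_{k\ge j}m_k\lan\gamma,X_k\ran\,.
$$
Let $\cF$ be the multiset of all pairs $(\gamma,n)$ with
$$
1\le j\le r\,,\qquad\gamma\in I(X_j)\,,\qquad
d_j(\gamma)<n\le d_j(\gamma)+m_j\,(\gamma,X_j)\,.
$$

\begin{Theorem}\label{t1}
Let $\bX$ be an exceptional sequence, $\beta=\sum m_jX_j$, and
$w=s_{X_1}\cdots s_{X_r}$. For every $K$ and every
$\sigma\in\Sigma(\bX)$ we have
\begin{equation}\label{main}
Z(\beta,\sigma)=\prod_{\gamma\in\Inv(w)}
\GG\big(\lan\gamma,\beta\ran-\sigma(\gamma)\big)\,.
\end{equation}
Moreover, $\sigma(\gamma)\ge0$ and $n\ge1$ for all $(\gamma,n)\in\cF$,
and
\begin{equation}\label{explicit}
\E|f_\sigma|=\prod_{(\gamma,n)\in\cF}
\frac{\zeta(\sigma(\gamma)+n)}{\zeta(n)}\,.
\end{equation}
\end{Theorem}

Dividing \eqref{main} by its value at $\sigma=0$ and taking $K=\C$, we
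get \eqref{main0}.

\subsection{Products over inversions}

For a weight $u$ and an element $w$ of the Weyl group set
$$
\Pi(w,u)=\prod_{\gamma\in\Inv(w)}\GG(u(\gamma))\,.
$$
The right-hand side of \eqref{main} is $\Pi(w,u_{\beta,\sigma})$, where
$u_{\beta,\sigma}=\lan\cdot,\beta\ran-\sigma$.

\begin{Lemma}\label{l2}
The right-hand side of \eqref{main} satisfies \eqref{fact}.
\end{Lemma}

\begin{proof}
The set $\Inv(ww')$ is obtained from $\Inv(w)$ by adding the positive
roots in $w\Inv(w')$ and removing the opposites of the negative ones.
Since $\GG(-y)=1/\GG(y)$, it follows that
$$
\Pi(ww',u)=\Pi(w,u)\,\Pi(w',u\circ w)\,.
$$
Apply this to $s_{X_1}$ and $s_{X_2}\cdots s_{X_r}$, with
$u=u_{\beta,\sigma}$. Clearly
$u=u_{\beta',\,\sigma-\lan\cdot,\beta''\ran}$. Also
$u(X_1)=\lan X_1,\beta\ran=m_1$, so that
$$
u\circ s_{X_1}=u-(\beta',\cdot)
=\lan\cdot,\beta''\ran-\lan\beta',\cdot\ran-\sigma
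=u_{\beta'',\,\sigma+\lan\beta',\cdot\ran}\,.\qedhere
$$
\end{proof}

Now consider a single root $X$, so that $\beta=mX$ and $\sigma(X)=0$.
Every $\gamma\in\Inv(s_X)$ has $(\gamma,X)>0$. The map
$$
\gamma\mapsto\gamma^*=-s_X\gamma=(\gamma,X)X-\gamma
$$
is an involution of $\Inv(s_X)$ whose only fixed point is $X$. For
$u=u_{mX,\sigma}$ we have $u(X)=m$ and
$u(\gamma)+u(\gamma^*)=m\,(\gamma,X)$.

Let $I\subset\Inv(s_X)$ contain exactly one root from each two-element
orbit, and set
\begin{equation}\label{FI}
F_I(\sigma)=\GG(m)\prod_{\gamma\in I}\ \prod_{i=1}^{m(\gamma,X)}
\zeta\big(\sigma(\gamma)-m\lan\gamma,X\ran+i\big)\,.
\end{equation}
Pairing $\gamma$ with $\gamma^*$ and using \eqref{G}, we see that
\begin{equation}\label{PiF}
\Pi(s_X,u)=F_I(\sigma)\quad\textup{if $u(\gamma)\le0$ for all $\gamma\in I$.}
\end{equation}

We call $X$ \emph{good} if the following hold:
\begin{enumerate}
\item[(a)] $Z(mX,\sigma)=\Pi(s_X,u_{mX,\sigma})$ for all $m\ge0$ and
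$\sigma\in\Sigma(X)$;
\item[(b)] $I(X)$ contains exactly one root from each two-element orbit,
and $\sigma(\gamma)\ge0$ for all $\gamma\in I(X)$ and
$\sigma\in\Sigma(X)$.
\end{enumerate}
For $m=0$ both sides of (a) equal $1$. A simple root is good, because
$\Rep(me_x)$ is a point and $\Inv(s_{e_x})=\{e_x\}$.

\subsection{Continuation in the weight}

\begin{Lemma}\label{l3}
Let $\sigma,\tau\in\Sigma(X)$, let $f_\tau$ be defined on $\Rep(mX)$, and
put $h(z)=Z(mX,\sigma+z\tau)$. Suppose that for all large integers $z$
$$
h(z)=C\prod_j\zeta(a_jz+c_j)\,,
$$
where the $a_j$ are nonnegative integers and $C$, $c_j$ are real. Then
the same holds for all large real $z$.
\end{Lemma}

\begin{proof}
Let $K$ be $p$-adic. Then $h$ is a power series in $y=t^z$ which
converges for $|y|<1$. Its product with
$\prod_j(1-t^{c_j}y^{a_j})$ is holomorphic in this disc and equals $C$
at a sequence of points tending to $0$. So it equals $C$ identically.

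Let $K$ be archimedean. We may assume that $\Rep(mX)\ne0$. Let $d$ be the
degree of $f_\tau$. In polar coordinates,
$$
h(z)=\zeta(dz+c)\,h_0(z)
$$
for some $c>0$, where $h_0(z)$ is a constant times the integral of
$|f_\sigma|\,|f_\tau|^z$ over the unit sphere. The function $h_0$ is
holomorphic for $\Re z>0$ and is $O(M^{\Re z})$ there, for some $M$.
Also $\log h_0(z)=O(z)$ as $z\to+\infty$. Comparing the terms of order
$z\log z$ at the integers, we get $\sum a_j=d$.

By Stirling's formula, the function
$$
h_1(z)=C\prod_j\zeta(a_jz+c_j)\Big/\zeta(dz+c)
$$
is therefore $O(M^{\Re z}|z|^l)$ in a right half-plane, for suitable $M$
and $l$. So $(h_0-h_1)M^{-z}z^{-l}$ is bounded and holomorphic in a
half-plane and vanishes at all large integers. Such a function is zero.
\end{proof}

\begin{Lemma}\label{l4}
Let $\Sigma_0\subset\Sigma(X)$ be a convex cone which spans a hyperplane
in the space of weights vanishing on $X$. Let $\tau$ be a weight outside
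this hyperplane such that $\SI(mX)_\tau\ne0$ for all $m\ge1$. Suppose
that \textup{(a)} holds for all $m$ and all weights
$\sigma_0+k\tau$ with $\sigma_0\in\Sigma_0$ and $k=0,1,2,\dots$. Then $X$
is good.
\end{Lemma}

\begin{proof}
Fix $m\ge1$. A root $\gamma\in\Inv(s_X)$ other than $X$ is not
proportional to $X$. So if $\tau(\gamma)=0$, then $\gamma$ does not vanish
identically on $\Sigma_0$. Choose a point in the relative interior of
$\Sigma_0$ at which none of these roots vanish, and multiply it by a large
number. We get a bounded relatively open set $U\subset\Sigma_0$ on which
$\sigma_0(\gamma)$ has constant sign and
$|\sigma_0(\gamma)|>m\,|\lan\gamma,X\ran|$ for each such $\gamma$.

Let $I$ consist of the roots $\gamma\in\Inv(s_X)\setminus\{X\}$ for which
either $\tau(\gamma)>0$, or $\tau(\gamma)=0$ and $\sigma_0(\gamma)>0$ on
$U$. Since $\sigma(\gamma^*)=-\sigma(\gamma)$ whenever $\sigma(X)=0$, it
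contains one root from each two-element orbit.

For $\sigma=\sigma_0+k\tau$ with $\sigma_0\in U$ and $k$ large, the
condition in \eqref{PiF} holds. Hence $Z(mX,\sigma)=F_I(\sigma)$. By Lemma
\ref{l3} this remains true for all large real $k$, and so on an open
subset of $\Sigma(X)$. Since $1/F_I$ is entire, analyticity and continuity
in the variables $s_i$ of \eqref{powers} give
\begin{equation}\label{e3}
Z(mX,\sigma)\cdot\frac1{F_I(\sigma)}=1\qquad
\textup{for all $\sigma\in\Sigma(X)$.}
\end{equation}

In particular $1/F_I$ has no zeros on $\Sigma(X)$, so none of the
arguments of $\zeta$ in \eqref{FI} vanishes there. Each argument is an
affine function which is positive somewhere on this convex cone, hence
everywhere on it. Taking $i=1$, we obtain
$$
\sigma(\gamma)-m\lan\gamma,X\ran+1>0\,,\qquad
\gamma\in I\,,\quad\sigma\in\Sigma(X)\,.
$$
Rescaling $\sigma$ shows that $\sigma(\gamma)\ge0$, and setting $\sigma=0$
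shows that $\lan\gamma,X\ran\le0$. Thus the condition in \eqref{PiF} holds
on the whole cone, and \eqref{e3} becomes (a).

Finally, $\lan X,X\ran=1$, and for $\gamma\in I$ we have
$\lan\gamma^*,X\ran=(\gamma,X)-\lan\gamma,X\ran>0$. So $I=I(X)$, which
proves (b).
\end{proof}

\subsection{The induction}

\begin{Proposition}\label{p3}
Every exceptional root is good.
\end{Proposition}

\begin{proof}
We use induction on the sum of the coordinates of the root. Simple roots
are good. A root which is not simple lies in a category $\cC=\cC(A,B)$ as
in (Q6), and $A$ and $B$ are good by induction. In view of (Q6), it is
enough to prove that if one member of an exceptional pair $(X,Y)$ in $\cC$
is good, then so is the other.

Let $\Sigma_0=\Sigma(A,B)=\Sigma(X,Y)$ and $\sigma\in\Sigma_0$. For
$k,m\ge0$ the vector $\beta=mX+kY$ is the dimension vector of an object of
$\cC$. So it is also a nonnegative integer combination of $A$ and $B$.
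Applying Proposition \ref{p2} and Lemma \ref{l2} to the pair $(A,B)$, we
get
$$
Z(\beta,\sigma)=\Pi(s_As_B,u_{\beta,\sigma})
=\Pi(s_Xs_Y,u_{\beta,\sigma})\,.
$$
Now apply them to the pair $(X,Y)$. With
$$
\sigma'=\sigma-k\lan\cdot,Y\ran\,,\qquad
\sigma''=\sigma+m\lan X,\cdot\ran\,,
$$
the result is
$$
Z(mX,\sigma')\,Z(kY,\sigma'')
=\Pi(s_X,u_{mX,\sigma'})\,\Pi(s_Y,u_{kY,\sigma''})\,.
$$

If $Y$ is good, the second factors on the two sides are equal and nonzero.
So (a) holds for $X$ at all the weights $\sigma'$. The weight
$\tau=-\lan\cdot,Y\ran$ is the weight of the nonzero semi-invariant
$c(\,\cdot\,,Y)$ on $\Rep(mX)$. It is not in the span of $\Sigma_0$ because
$\tau(Y)=-1$. By Lemma \ref{l4}, $X$ is good.

If $X$ is good, we cancel the first factors and apply Lemma \ref{l4} to $Y$
with $\tau=\lan X,\cdot\ran$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Formula \eqref{main} follows by induction on $r$ from Propositions
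\ref{p2} and \ref{p3} and Lemma \ref{l2}. Iterating \eqref{fact}, we also
get
$$
Z(\beta,\sigma)=\prod_jZ(m_jX_j,\sigma_j)\,,\qquad
\sigma_j=\sigma+\sum_{k<j}m_k\lan X_k,\cdot\ran-\sum_{k>j}m_k\lan\cdot,X_k\ran\,.
$$
Every summand of $\sigma_j$ lies in $\Sigma(X_j)$ by \eqref{incone}. By
(b), it follows that $\sigma(\gamma)\ge0$ and $d_j(\gamma)\ge0$ for
$\gamma\in I(X_j)$. By \eqref{PiF}, the $j$th factor is
$F_{I(X_j)}(\sigma_j)$, and the arguments of $\zeta$ in it are
$\sigma(\gamma)+d_j(\gamma)+i$. Dividing by $Z(\beta,0)=\GG(\beta)$ gives
\eqref{explicit}.
\end{proof}

\section{Applications}\label{s4}

In this section $\beta$ and $\bX$ are as in \eqref{beta}. By Proposition
\ref{p1}, this covers every semi-invariant of multiplicity one. We write
$(a)_k=a(a+1)\cdots(a+k-1)$.

\subsection{Capelli eigenvalues}

\begin{Theorem}\label{t2}
Let $\sigma,\tau\in\Sigma(\bX)$ be weights of semi-invariants on
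$\Rep(\beta)$. Then
\begin{equation}\label{capelli}
f_\tau(x)f_\tau(\partial)\,f_\sigma=
\prod_{(\gamma,n)\in\cF}\big(\sigma(\gamma)-\tau(\gamma)+n\big)_{\tau(\gamma)}
\;f_\sigma\,.
\end{equation}
The Bernstein--Sato polynomial of $f_\tau$ is a constant multiple of
\begin{equation}\label{bf}
b(s)=\prod_{(\gamma,n)\in\cF}\big(\tau(\gamma)\,s+n\big)_{\tau(\gamma)}\,.
\end{equation}
\end{Theorem}

\begin{proof}
Take $K=\C$. In the Gaussian scalar product, $f_\tau(\partial)$ is adjoint
to multiplication by $f_\tau$. The operator in \eqref{capelli} preserves
weights, so $f_\sigma$ is an eigenvector. If $f_\sigma=\pm f_\tau f_\rho$,
the eigenvalue is $\|f_\sigma\|^2/\|f_\rho\|^2$. By \eqref{explicit}, this
is the product in \eqref{capelli}.

For general $\sigma$, write $f_\sigma$ as a monomial in finitely many
semi-invariants, one of which is $f_\tau$. Evaluating at a point where none
of them vanishes, we see that the eigenvalue is a polynomial in the
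exponents. We have computed it whenever the exponent of $f_\tau$ is
positive, so \eqref{capelli} always holds.

In particular, for $f=f_\tau$ we have $f(\partial)f^{s+1}=b(s)f^s$. The
minimality of $b$ is known \cite{Gy,L2}, and here is a short proof. Suppose
that $P(s)f^{s+1}=B(s)f^s$, where $P(s)$ is a differential operator whose
coefficients are polynomial in $x$ and $s$. After averaging over the
compact group, we may assume that $P(s)$ lowers weights by $\tau$. For
integers $s\ge0$ its adjoint is a differential operator of the same kind
which raises weights by $\tau$. Hence $P(s)^\dagger f^s=a(s)f^{s+1}$, and
evaluation at a point shows that $a(s)$ is a polynomial. Then
$$
B(s)\,\|f^s\|^2=\overline{a(s)}\,\|f^{s+1}\|^2=\overline{a(s)}\,b(s)\,\|f^s\|^2
$$
for all integers $s\ge0$, so $b$ divides $B$.
\end{proof}

For the quiver with one arrow and $X=e_1+e_2$ we have $I(X)=\{e_1\}$, and
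\eqref{capelli} reduces to \eqref{cayley}.

\subsection{Igusa zeta functions}

\begin{Theorem}\label{t3}
Let $\tau\in\Sigma(\bX)$ be the weight of a semi-invariant on
$\Rep(\beta)$, and let $K$ be any $p$-adic field. Then
$$
\int_{\Rep(\beta)(\cO)}|f_\tau(V)|^s\,dV=
\prod_{(\gamma,n)\in\cF}\frac{1-t^{\,n}}{1-t^{\,\tau(\gamma)s+n}}\,.
$$
If $s_0$ is a pole of order $k$ of this function, then $\Re s_0$ is a root
of the Bernstein--Sato polynomial of $f_\tau$ of multiplicity at least $k$.
\end{Theorem}

\begin{proof}
The formula is \eqref{explicit} for $\sigma=s\tau$. Each factor with
$\tau(\gamma)>0$ has simple poles, all on the line
$\Re s=-n/\tau(\gamma)$. The factor of \eqref{bf} with the same index
vanishes at $-n/\tau(\gamma)$.
\end{proof}

\subsection{Highest weight vectors}

Let $\beta$ be any dimension vector. Let $h$ be a polynomial on
$\Rep(\beta)$ which is semi-invariant under the upper triangular subgroup
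of $GL(\beta)$. Suppose that the irreducible module generated by $h$ occurs
in $\C[\Rep(\beta)]$ exactly once, and normalize $h$ to have coprime
integer coefficients.

Attach to every vertex $x$ an arm
$$
\C^1\to\C^2\to\dots\to\C^{\beta_x-1}\to\C^{\beta_x}\,,
$$
whose last space is the one at $x$. The locus where all maps in the arms
are injective has a complement of codimension at least two. On this locus
the enlarged group moves the maps in the arms to the standard inclusions,
and their stabilizer is the upper triangular subgroup. So $h$ extends
uniquely to a semi-invariant $\tilde h$ of the enlarged quiver, and
$\tilde h$ has multiplicity one. The same description holds modulo every
prime, so $\tilde h$ also has coprime integer coefficients. Let
$\tilde\sigma$ be its weight, let $a^x_i$ be the value of $\tilde\sigma$ at
the $i$th vertex of the arm at $x$, and let $\tilde\cF$ be the multiset of
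Theorem \ref{t1} for $\tilde h$.

\begin{Theorem}\label{t4}
For every $K$ and $s\ge0$ we have
$$
\E|h|^s=\prod_{(\gamma,n)\in\tilde\cF}
\frac{\zeta(\tilde\sigma(\gamma)s+n)}{\zeta(n)}\;
\prod_x\prod_{1\le i\le j<\beta_x}
\frac{\zeta(j-i+2)}{\zeta\big((a^x_i+\dots+a^x_j)s+j-i+2\big)}\,.
$$
In particular, for $K=\C$ and $s=1$ this gives $\|h\|^2$.
\end{Theorem}

\begin{proof}
Use the compact groups to make the maps of each arm upper triangular, one
after another. The representation $V$ of the original quiver remains
Gaussian and independent of the arms. Let $r^x_{ij}$ be the $i$th diagonal
entry of the map $K^j\to K^{j+1}$ in the arm at $x$. To make the arm
standard we act at its $k$th vertex by a triangular matrix with determinant
$\prod_{i\le k\le j}r^x_{ij}$. Hence
$$
|\tilde h|=|h(V)|\prod_x\prod_{i\le j}|r^x_{ij}|^{\,a^x_i+\dots+a^x_j}\,.
$$
The factors are independent. It remains to apply \eqref{gram} and
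\eqref{explicit}.
\end{proof}

For the quiver with one arrow, $\|h\|^2$ is the hook product
$s^*_\mu(\mu)$. For the quiver $\bullet\to\bullet\to\bullet$ with
$\beta=(n,n,n)$, the multiplicities in $\C[\Rep(\beta)]$ are the
Littlewood--Richardson coefficients of $GL(n)$. So Theorem \ref{t4} gives
a product formula for the norm of the highest weight vector attached to any
coefficient equal to $1$.

\subsection{An example}

Let $Q$ be the wild quiver with arrows $i\to0$ for $i=1,\dots,5$, and let
$$
\beta=4e_0+e_1+e_2+e_3+e_4+3e_5\,.
$$
This is an exceptional root. A representation consists of vectors
$v_1,\dots,v_4\in K^4$ and a $4\times3$ matrix $M$. Put
$$
|f_\sigma|=|\det(v_1,v_2,v_3,v_4)|^{s_0}\prod_{i=1}^4|\det(v_i,M)|^{s_i}\,,
\qquad S=s_1+\dots+s_4\,.
$$
Then $\sigma(e_0)=-s_0-S$, $\sigma(e_5)=S$, and $\sigma(e_i)=s_0+s_i$ for
$1\le i\le4$.

To find $I(\beta)$, reduce $\beta$ to a simple root by the reflections at
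the vertices $0,5,0,1,2,3,4$. The inversions of this word are $e_0$,
$e_0+e_5$, $e_5$, and $e_0+e_i+e_5$. There is one in each orbit
$\{\gamma,\gamma^*\}$, and we keep the member with
$\lan\gamma,\beta\ran\le0$:
$$
\begin{array}{c|c|c}
\gamma&\sigma(\gamma)&n\\\hline
e_0+e_i+e_5\quad(1\le i\le4)&s_i&1\\
3\beta-e_0-e_5&s_0&1,2,3\\
e_5&S&2,3\\
\beta-e_0&s_0+S&4
\end{array}
$$
With the abbreviation $[s]_n=\zeta(s+n)/\zeta(n)$, Theorem \ref{t1} gives
$$
\E|f_\sigma|=[s_0]_1\,[s_0]_2\,[s_0]_3\,[S]_2\,[S]_3\,[s_0+S]_4
\prod_{i=1}^4[s_i]_1\,.
$$
This case is small enough to be checked directly, by making $M$ upper
triangular and applying \eqref{gram} twice.

\begin{thebibliography}{99}

\bibitem{BM}
R.-O.~Buchweitz and D.~Mond,
\emph{Linear free divisors and quiver representations},
Singularities and Computer Algebra,
London Math.\ Soc.\ Lecture Note Ser.\ \textbf{324}, 2006, 41--77.

\bibitem{CB1}
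W.~Crawley-Boevey,
\emph{Exceptional sequences of representations of quivers},
Representations of Algebras (Ottawa, 1992),
CMS Conf.\ Proc.\ \textbf{14}, 1993, 117--124.

\bibitem{CB2}
W.~Crawley-Boevey,
\emph{Subrepresentations of general representations of quivers},
Bull.\ London Math.\ Soc.\ \textbf{28}, 1996, 363--366.

\bibitem{D}
J.~Denef,
\emph{Report on Igusa's local zeta function},
S\'eminaire Bourbaki, Exp.\ 741,
Ast\'erisque \textbf{201--203}, 1991, 359--386.

\bibitem{DSW}
H.~Derksen, A.~Schofield, and J.~Weyman,
\emph{On the number of subrepresentations of a general quiver
representation},
J.\ London Math.\ Soc.\ \textbf{76}, 2007, 135--147.

\bibitem{DW}
H.~Derksen and J.~Weyman,
\emph{The combinatorics of quiver representations},
Ann.\ Inst.\ Fourier \textbf{61}, 2011, 1061--1131;
arXiv:math/0608288.

\bibitem{DKL}
H.~Dinkins, V.~Krylov, and R.~Lance,
\emph{Slant sums of quiver gauge theories},
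arXiv:2510.02496.

\bibitem{GS}
M.~Granger and M.~Schulze,
\emph{On the symmetry of $b$-functions of linear free divisors},
Publ.\ RIMS \textbf{46}, 2010, 479--506.

\bibitem{Gy}
A.~Gyoja,
\emph{Theory of prehomogeneous vector spaces without regularity
condition},
Publ.\ RIMS \textbf{27}, 1991, 861--922.

\bibitem{I}
J.~Igusa,
\emph{An introduction to the theory of local zeta functions},
AMS/IP Studies in Advanced Mathematics \textbf{14}, 2000.

\bibitem{KSZ}
T.~Kimura, F.~Sato, and X.-W.~Zhu,
\emph{On the poles of $p$-adic complex powers and the $b$-functions of
prehomogeneous vector spaces},
Amer.\ J.\ Math.\ \textbf{112}, 1990, 423--437.

\bibitem{K}
A.~King,
\emph{Moduli of representations of finite dimensional algebras},
Quart.\ J.\ Math.\ \textbf{45}, 1994, 515--530.

\bibitem{L1}
A.~C.~L\H{o}rincz,
\emph{The $b$-functions of semi-invariants of quivers},
J.\ Algebra \textbf{482}, 2017, 346--363.

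\bibitem{L2}
A.~C.~L\H{o}rincz,
\emph{Decompositions of Bernstein--Sato polynomials and slices},
Transform.\ Groups \textbf{25}, 2020, 577--607.

\bibitem{Ok1}
A.~Okounkov,
\emph{Quantum immanants and higher Capelli identities},
Transform.\ Groups \textbf{1}, 1996, 99--126.

\bibitem{Ok2}
A.~Okounkov,
\emph{Combinatorial formula for Macdonald polynomials, Bethe Ansatz,
and generic Macdonald polynomials},
arXiv preprint, August 2000.

\bibitem{OO}
A.~Okounkov and G.~Olshanski,
\emph{Shifted Schur functions},
Algebra i Analiz \textbf{9}, 1997, no.\ 2, 73--146.

\bibitem{R}
C.~M.~Ringel,
\emph{Exceptional modules are tree modules},
Linear Algebra Appl.\ \textbf{275--276}, 1998, 471--493.

\bibitem{Sc1}
A.~Schofield,
\emph{Semi-invariants of quivers},
J.\ London Math.\ Soc.\ \textbf{43}, 1991, 385--395.

\bibitem{Sc2}
A.~Schofield,
\emph{General representations of quivers},
Proc.\ London Math.\ Soc.\ \textbf{65}, 1992, 46--64.

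\bibitem{Se}
C.~Sevenheck,
\emph{Bernstein polynomials and spectral numbers for linear free
divisors},
Ann.\ Inst.\ Fourier \textbf{61}, 2011, 379--400.

\bibitem{Su}
K.~Sugiyama,
\emph{$b$-Functions associated with quivers of type $A$},
Transform.\ Groups \textbf{16}, 2011, 1183--1222.

\end{thebibliography}
\end{document}
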